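# A short proof of Bellamy's theorem on endomorphisms of Verma modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy proved that the centre of a rational Cherednik algebra at $t=0$ surjects onto the endomorphism ring of each distinguished Verma module, and he determined when the support of that module lies in the smooth locus. We give a short proof of the full theorem. A comparison of degrees shows that the module is generated by one $W$-invariant vector. A commutator identity reduces arbitrary weights to weight zero. No projective covers or completions are used.

## 1. The theorem

Let $W\subset GL(\mathfrak h)$ be a finite complex reflection group, and let $n=\dim\mathfrak h$. The group may be reducible and may fix nonzero vectors. Let $S$ be its set of reflections and $c:S\to\mathbb C$ a conjugation-invariant function. For $s\in S$, let $\alpha_s\in\mathfrak h$ and $\alpha_s^\vee\in\mathfrak h^*$ span the images of $s-1$.

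The rational Cherednik algebra $H$ at $t=0$ is the quotient of $T(\mathfrak h\oplus\mathfrak h^*)\rtimes W$ in which the $x\in\mathfrak h^*$ commute with each other, the $y\in\mathfrak h$ commute with each other, and

$$[y,x]=\sum_{s\in S}c(s)\,\frac{x(\alpha_s)\,\alpha_s^\vee(y)}{\alpha_s^\vee(\alpha_s)}\,s. \tag{1}$$

Let $Z$ be the centre of $H$. Put $X=\operatorname{Spec}Z$, $A=\mathbb C[\mathfrak h^*]$ and $e=|W|^{-1}\sum_{w\in W}w$. For $p\in\mathfrak h^*$, the stabilizer $W_p$ is a reflection group [St]. For $\lambda\in\operatorname{Irr}W_p$, the *Verma module* is

$$\Delta(p,\lambda)=H\otimes_{A\rtimes W_p}\lambda,$$

where $A$ acts on $\lambda$ by evaluation at $p$. Write $\Delta(\lambda)=\Delta(0,\lambda)$.

The *restricted algebra* $\bar H$ is the quotient of $H$ by the ideal generated by $\mathbb C[\mathfrak h]^W_+$ and $A^W_+$, the invariants without constant term. Its simple modules $L(\lambda)$ are indexed by $\operatorname{Irr}W$ (see §2). Its blocks therefore partition $\operatorname{Irr}W$ into Calogero–Moser *families*. The *$b$-invariant* is

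$$b(\lambda)=\min\{d:(\mathbb C[\mathfrak h]_d\otimes\lambda)^W\ne0\}.$$

**Theorem.** *Let $p\in\mathfrak h^*$ and let $\Omega$ be a family for $(W_p,\,c|_{S\cap W_p})$. Then $\Omega$ has a unique member $\lambda_\Omega$ of minimal $b$-invariant. Put $\Delta=\Delta(p,\lambda_\Omega)$ and $E=\operatorname{End}_H(\Delta)$.*

1. *The $Z$-module $e\Delta$ is cyclic.*
2. *The canonical map $Z\to E$ is surjective.*
3. *The support of $\Delta$ lies in the smooth locus of $X$ if and only if $\Omega=\{\lambda_\Omega\}$.*
4. *In that case $E$ is a polynomial ring in $n$ variables, and $\Delta$ is a free $E$-module of rank $|W|$.*

Parts 1–3 are Bellamy's main theorem [Bel, Theorem 1.2], and part 4 is the supplement stated after it. Uniqueness of $\lambda_\Omega$ is due to Bonnafé and Rouquier [BR1, Théorème 9.6.1].

**Terminology.** Bellamy calls $\Delta$ "simple" when part 1 holds. His word "smooth" refers to the condition in part 3, as in [Bel, Lemma 4.3]. It cannot mean only that $\operatorname{Spec}E$ is smooth: for $c=0$ and $p=0$ there is a single family, yet $E=\mathbb C[\mathfrak h]^W$. The adjective "Lagrangian" in his statement applies to every Verma module and is justified in the appendix. Our $b(\lambda)$ is his $b_{\lambda^*}$, and Corollary 3 shows that our $\lambda_\Omega$ is the representation singled out in [Bel, Theorem 3.2(1)].

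### Previous work

The only proof of the full theorem that I know is Bellamy's. Later work on these endomorphism rings includes [Pr] and [Hi]. His proof has four stages.

- It starts from the Bonnafé–Rouquier theorem for $\bar H$ ([BR1]; see also [BR2]). That theorem rests on Müller's theorem on blocks and on baby Verma filtrations of projective modules.
- It lifts this result to the infinite-dimensional algebra $H/A^W_+H$. This takes a graded Krull–Schmidt theorem, idempotent lifting, graded projective covers and a comparison of blocks [Bel, §3, Theorem 4.1].
- It reaches $p\ne0$ through the Bezrukavnikov–Etingof isomorphism of completed algebras ([BE], [Bel, §5]).
- For part 4 it uses a fixed-point theorem of Białynicki-Birula and the symplectic form on $X$.

### What is new

The proof below uses none of these tools. Lemmas 1 and 2 replace the first two stages by exhibiting an explicit invariant generator. Uniqueness of $\lambda_\Omega$ and the required case of Müller's theorem then follow as a corollary. Lemma 4 replaces the third stage by a computation inside the Verma module. A Koszul complex replaces the fourth.

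Three ideas are borrowed. The degree comparison in Lemma 1 extends one that Gordon made for one-element families [Go, proof of Theorem 5.6]. Lemma 4 is what the isomorphism of [BE] says about a single module, although we prove it directly. The contraction to a fixed point in part 3 is as in [Bel, Lemma 4.3].

## 2. Standard facts

We use four basic facts, all of which are also background in [Bel]. A *central character* is a maximal ideal of $Z$.

**(F1) PBW theorem** ([EG, Theorem 1.3, Proposition 4.15], [Go, Proposition 3.6]). Multiplication gives $H\cong\mathbb C[\mathfrak h]\otimes\mathbb CW\otimes A$. The subalgebras $\mathbb C[\mathfrak h]^W$ and $A^W$ are central. Hence $H$ is finite over the finitely generated algebra $Z$, and every simple $H$-module is finite-dimensional and has a central character.

**(F2) Satake isomorphism** ([EG, Theorem 3.1]). The map $z\mapsto ze$ is an isomorphism $Z\to eHe$.

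**(F3) Simple $\bar H$-modules** ([Go, Proposition 4.3]). Grade $H$ by $\deg x=1$, $\deg y=-1$, $\deg w=0$, and grade $\Delta(\lambda)=\mathbb C[\mathfrak h]\otimes\lambda$ by polynomial degree. The $\bar H$-module

$$\bar\Delta(\lambda)=\Delta(\lambda)/\mathbb C[\mathfrak h]^W_+\Delta(\lambda)$$

has a simple head $L(\lambda)$, which is a graded quotient with $L(\lambda)_0=\lambda$. The $L(\lambda)$ are pairwise non-isomorphic and exhaust the simple $\bar H$-modules. The simple graded $\bar H$-modules are the shifts $L(\lambda)[d]$, where $L(\lambda)[d]$ has lowest degree $d$.

**(F4) Smooth points.** Let $L$ be a simple $H$-module with central character $\mathfrak z$. The following are equivalent:

- (i) $\mathfrak z$ is a smooth point of $X$;
- (ii) $\dim L\ge|W|$;
- (iii) $L$ is the only simple module with central character $\mathfrak z$.

When they hold, the localization $H_{\mathfrak z}$ is isomorphic to $\operatorname{Mat}_{|W|}(Z_{\mathfrak z})$. See [EG, Theorem 1.7] and [Go, §5.2]. The appendix recalls the proofs of the two implications not stated in [EG, Theorem 1.7].

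## 3. An invariant generator

**Lemma 1.** *Let $\Omega$ be a family for $(W,c)$, and let $\lambda\in\Omega$ have minimal $b$-invariant $b$. Then every nonzero $v\in e\Delta(\lambda)_b$ generates $\Delta(\lambda)$.*

*Proof.* The invariants of $\mathbb C[\mathfrak h]^W_+\Delta(\lambda)$ form the space $\mathbb C[\mathfrak h]^W_+\,e\Delta(\lambda)$, which lies in degrees $>b$. So $v$ has nonzero image in $\bar\Delta(\lambda)$.

Let $K$ be the kernel of $\bar\Delta(\lambda)\to L(\lambda)$. It lies in positive degrees. Also, $\bar\Delta(\lambda)$ has a simple head and so belongs to a single block. Hence every graded composition factor of $K$ has the form $L(\mu)[d]$ with $\mu\in\Omega$ and $d>0$. The invariants of such a factor lie in degrees at least

$$b(\mu)+d>b.$$

Thus $eK_b=0$, and $v$ has nonzero image in $L(\lambda)$.

The graded submodule $Hv$ therefore maps onto $L(\lambda)$. In degree zero this says that $Hv$ contains $\Delta(\lambda)_0=\lambda$, which generates $\Delta(\lambda)$. ∎

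**Lemma 2.** *Let $M=Hv$ be an $H$-module with $ev=v$. Then $eM=Zv$, and $Z\to\operatorname{End}_H(M)$ is surjective.*

*Proof.* By (F2), $eM=eHev=Zv$. An endomorphism $\varphi$ preserves $eM$, so $\varphi(v)=zv$ for some $z\in Z$. Since $v$ generates $M$, we get $\varphi=z$. ∎

These two lemmas prove parts 1 and 2 for $p=0$.

**Corollary 3.** *Each family has exactly one member of minimal $b$-invariant, and it is the only member $\lambda$ with $eL(\lambda)\ne0$. Moreover, $L(\lambda)$ and $L(\mu)$ have the same central character if and only if $\lambda$ and $\mu$ lie in the same family.*

*Proof.* Let $L$ be simple with central character $\mathfrak z$, and suppose $0\ne v\in eL$. For $h\in H$, simplicity and (F2) give

$$hv=0\iff eHhv=0\iff eHhe\subset\mathfrak ze.$$

So $L\cong H/\operatorname{Ann}(v)$ is determined by $\mathfrak z$. Each central character thus has at most one simple module with nonzero invariants.

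The simple modules in a block share a central character, because the centre of a block is local. By Lemma 1, $eL(\lambda)\ne0$ whenever $\lambda$ has minimal $b$-invariant in its family. Hence such a $\lambda$ is the only member of its family with $eL(\lambda)\neq0$, and distinct families have distinct central characters. ∎

## 4. Reduction to weight zero

Fix $p\in\mathfrak h^*$ and put $W'=W_p$. Let $H'$ be the Cherednik algebra of $(W',\mathfrak h,c|_{S\cap W'})$, and write $\Delta'(\lambda)$ for its Verma modules of weight zero. In this section $\lambda\in\operatorname{Irr}W'$ is arbitrary and $\Delta=\Delta(p,\lambda)$.

The central subalgebra $A^W$ acts on $\Delta$ by evaluation at $p$. So $A$ acts through a finite-dimensional quotient supported on the orbit $Wp$. Hence $\Delta$ is the direct sum of generalized eigenspaces $\Delta^q$ for $q\in Wp$, and $w\Delta^q=\Delta^{wq}$. With $U=\Delta^p$, we have

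$$\Delta=\bigoplus_{w\in W/W'}wU. \tag{2}$$

Some $\pi\in A$ acts on $\Delta$ as the projection onto $U$. After averaging over $W'$, we may take $\pi$ to be $W'$-invariant.

Put $k_s=c(s)/(1-\det_{\mathfrak h}(s)^{-1})$. For $x\in\mathfrak h^*$ and $f\in A$,

$$[x,f]=\sum_{s\in S}k_s\,x(\alpha_s)\,s\,\frac{s^{-1}(f)-f}{\alpha_s}.$$

Indeed, both sides are derivations $A\to H$ as functions of $f$, and they agree on $\mathfrak h$ by (1). For $f=\pi$ the terms with $s\in W'$ vanish. So there are elements $g_s\in A$, independent of $x$, such that

$$[x,\pi]=\sum_{s\in S\setminus W'}x(\alpha_s)\,s\,g_s. \tag{3}$$

Define operators on $U$ by $\tilde x=\pi x$ and $\tilde y=y-p(y)$. Applying (3) to $u=\pi u\in U$ gives

$$xu=\tilde xu+\sum_{s\in S\setminus W'}x(\alpha_s)\,s\,g_su. \tag{4}$$

**Lemma 4.**

- (a) *The operators $\tilde x$, $\tilde y$ and $w\in W'$ make $U$ an $H'$-module.*
- (b) *The map $N'\mapsto\bigoplus_{w\in W/W'}wN'$ is an order isomorphism from the $H'$-submodules of $U$ to the $H$-submodules of $\Delta$. Restriction to $U$ is an isomorphism $\operatorname{End}_H(\Delta)\cong\operatorname{End}_{H'}(U)$.*
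- (c) *$U\cong\Delta'(\lambda)$ as $H'$-modules.*

*Proof.* (a) The maps $x\mapsto\tilde x$ and $y\mapsto\tilde y$ are $W'$-equivariant, and the $\tilde y$ commute. On $U$ we have $[\tilde y,\tilde x]=\pi[y,x]$. This is relation (1) for $W'$, because $\pi sU=0$ for $s\notin W'$.

It remains to show that the $\tilde x$ commute. Since $\pi^2=\pi$ on $\Delta$, for $u\in U$ we have

$$\tilde x_1\tilde x_2u-\pi x_1x_2u=\pi[x_1,\pi][x_2,\pi]u=\sum_{r,s\in S\setminus W'}x_1(\alpha_r)\,x_2(\alpha_s)\;\pi\,rg_r\,sg_s\,u.$$

The vector $rg_rsg_su$ lies in $\Delta^{rsp}$, so only pairs with $rsp=p$ contribute. For such a pair,

$$sp-p=r^{-1}p-p\ne0.$$

Thus $r-1$ and $s-1$ have the same image line in $\mathfrak h^*$. The two reflections then fix the same hyperplane of $\mathfrak h^*$, namely the orthogonal complement of that line for a $W$-invariant Hermitian inner product. This hyperplane is both $\ker\alpha_r$ and $\ker\alpha_s$, so $\alpha_r$ and $\alpha_s$ are proportional.

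Each term of the sum is therefore symmetric in $x_1,x_2$. So is $\pi x_1x_2u$. Hence $\tilde x_1\tilde x_2=\tilde x_2\tilde x_1$.

(b) An $H$-submodule $N$ is stable under $A$ and $W$. So it equals $\bigoplus w(N\cap U)$, and $N\cap U$ is $H'$-stable. Conversely, let $N'\subset U$ be $H'$-stable. Then $\bigoplus wN'$ is stable under $W$ and $A$. It contains $\mathfrak h^*N'$ by (4), so by $W$-equivariance it is also stable under $\mathfrak h^*$.

An endomorphism of $\Delta$ commutes with $\pi$. It therefore restricts to an $H'$-endomorphism of $U$, and by (2) it is determined by this restriction. Conversely, extend $\psi\in\operatorname{End}_{H'}(U)$ by $wu\mapsto w\psi(u)$. The extension commutes with $W$ and $A$, and by (4) it commutes with $\mathfrak h^*$.

(c) The $\tilde y$ kill $1\otimes\lambda\subset U$, which gives an $H'$-map $\iota:\Delta'(\lambda)\to U$. It is surjective by (b), because $1\otimes\lambda$ generates $\Delta$.

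By (F1), $\Delta=\mathbb C[\mathfrak h]\otimes\operatorname{Ind}_{W'}^W\lambda$. Neither $W$ nor $A$ raises polynomial degree, so by (4) neither does $\tilde x-x$. For homogeneous $f\in\mathbb C[\mathfrak h]$ and $u\in\lambda$, it follows that

$$\iota(f\otimes u)=f\otimes u+(\text{terms of lower degree}).$$

Hence $\iota$ is injective. ∎

*Remark.* The sum in (4) is usually nonzero. For example, if $W=\{\pm1\}$ acts on $\mathbb C$ and $p,c\ne0$, then $[y,x]$ does not preserve $U$, so neither does $x$. The identity $[x,e_i]e_i=0$ in Lemma 5.2 of the arXiv text of [Bel] omits this sum. The isomorphism of [BE] is not affected.

## 5. Proof of the theorem

Uniqueness of $\lambda=\lambda_\Omega$ is Corollary 3, applied to $W'$.

**Parts 1 and 2.** By Lemmas 1 and 4(c), a lowest-degree nonzero $W'$-invariant vector $v'$ of $U\cong\Delta'(\lambda)$ generates $U$ over $H'$. Put

$$v=\sum_{w\in W/W'}wv'.$$

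This vector is $W$-invariant, and $Hv$ contains $\pi v=v'$. So $Hv=\Delta$ by Lemma 4(b). Lemma 2 now gives parts 1 and 2, together with isomorphisms of $Z$-modules

$$E\cong Z/\operatorname{Ann}_Z\Delta\cong e\Delta. \tag{5}$$

**Part 3.** The module $\Delta$ is finite over $Z$. By Nakayama's lemma, the closed points of its support are the central characters of its simple quotients. So, by (F4), the support lies in the smooth locus if and only if every maximal submodule has codimension at least $|W|$. The bijection in Lemma 4(b) multiplies codimension by $[W:W']$. Hence the condition holds for $(\Delta,W)$ if and only if it holds for $(\Delta'(\lambda),W')$. We may therefore assume $p=0$.

Now $E$ is a graded quotient of $Z$. An endomorphism is determined by its restriction to $\Delta_0=\lambda$, so $E_i=0$ for $i<0$, and $E_0=\mathbb C$ by Schur's lemma. Thus $E_+=\bigoplus_{i>0}E_i$ contains every proper graded ideal of $E$. In particular, its preimage in $Z$ is the central character $\mathfrak z$ of the graded module $L(\lambda)$.

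The grading defines a $\mathbb C^\times$-action on $X$, which preserves the singular locus. So the ideal of the singular locus is graded, and its image in $E$ is either all of $E$ or contained in $E_+$. Hence $\operatorname{Supp}\Delta=\operatorname{Spec}E$ misses the singular locus if and only if $\mathfrak z$ is a smooth point.

By (F4), this happens exactly when only one simple module has central character $\mathfrak z$. Since $\mathfrak z$ contains $\mathbb C[\mathfrak h]^W_+$ and $A^W_+$, all such modules are $\bar H$-modules. By (F3) and Corollary 3, they are the $L(\mu)$ with $\mu\in\Omega$. This proves part 3.

**Part 4.** By Lemma 4 and (2), $E\cong\operatorname{End}_{H'}(\Delta'(\lambda))$, and $\Delta$ is a sum of $[W:W']$ copies of $\Delta'(\lambda)$ as an $E$-module. So we may again assume $p=0$.

At the smooth point $\mathfrak z$ we have $H_{\mathfrak z}\cong\operatorname{Mat}_{|W|}(Z_{\mathfrak z})$, and $e$ is an idempotent of rank one by (F2). With (5), this gives

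$$\Delta_{\mathfrak z}\cong(e\Delta_{\mathfrak z})^{\oplus|W|}\cong E_{\mathfrak z}^{\oplus|W|}.$$

By the graded Nakayama lemma, $\Delta$ is free of rank $|W|$ over $E$.

The module $\Delta$ is also free over $\mathbb C[\mathfrak h]$. Hence the Koszul complex $\bigwedge^\bullet\mathfrak h^*\otimes\Delta$ is a finite free $E$-resolution of

$$\Delta/\mathfrak h^*\Delta\cong(E/E_+)^{\oplus\dim\lambda}.$$

By Serre's homological criterion, $E$ is regular at $E_+$. Being connected graded, it is a polynomial ring. It is finite over its subring $\mathbb C[\mathfrak h]^W$, so it has $n$ variables. ∎

## Appendix: two standard arguments

Nothing in this appendix is new.

**Proof of (F4).** That (i) implies (ii) and the matrix description is [EG, Theorem 1.7].

(ii) ⇒ (iii). By [EG, Theorems 1.5 and 1.7], $He$ is a faithful $H$-module and is torsion-free of rank $|W|$ over the domain $Z$. So $H$ embeds in $\operatorname{Mat}_{|W|}(\operatorname{Frac}Z)$. The ring $Z\cong eHe$ is normal, because its associated graded ring $\mathbb C[\mathfrak h\oplus\mathfrak h^*]^W$ is normal.

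Every $h\in H$ is integral over $Z$, so its characteristic polynomial has coefficients in $Z$. By Cayley–Hamilton, $h$ has at most $|W|$ eigenvalues on any module killed by $\mathfrak z$. Suppose $L_2\not\cong L$ were a second simple module killed by $\mathfrak z$. The density theorem would give an $h$ with $\dim L+\dim L_2>|W|$ distinct eigenvalues on $L\oplus L_2$, a contradiction.

(iii) ⇒ (i). The module $He/\mathfrak zHe$ is nonzero by (F2), and it is generated by an invariant vector. It has $L$ as a quotient, so $eL\ne0$. Since $L$ is the only simple $H_{\mathfrak z}$-module, $H_{\mathfrak z}eH_{\mathfrak z}=H_{\mathfrak z}$. Thus $H_{\mathfrak z}$ is Morita equivalent to $Z_{\mathfrak z}$.

The algebra $H$ has finite global dimension, because its associated graded algebra $\mathbb C[\mathfrak h\oplus\mathfrak h^*]\rtimes W$ does. Hence $Z_{\mathfrak z}$ has finite global dimension and is regular. ∎

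**Every Verma module has Lagrangian support** (compare [Bel, §5.4]; this is not used above). The module $\Delta(p,\lambda)$ is finite and free over $\mathbb C[\mathfrak h]^W$. So each component of its support has dimension $n$ and surjects onto $\mathfrak h/W$. A simple module lying over a free $W$-orbit in $\mathfrak h$ has $|W|$ nonzero generalized eigenspaces for $\mathbb C[\mathfrak h]$. By (F4), each component therefore meets the smooth locus, which is symplectic of dimension $2n$ [BG].

The definition of $\Delta(p,\lambda)$ makes sense for the Cherednik algebra with parameter $t$, and gives a flat family over $\mathbb C[t]$. Gabber's theorem [Ga, Theorem II] says that the radical of the annihilator of a finitely generated module with such a quantization is closed under the Poisson bracket. Applied to $e\Delta(p,\lambda)$, it shows that each component is coisotropic. Having dimension $n$, each component is Lagrangian.
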